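\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[unicode,hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\hmax}{h_{\max}}
\DeclareMathOperator{\He}{He}

\title[Detectors for heralded states]{The number of photon counters needed to herald a state of light}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 81V80; Secondary 33C50, 14M10}
\keywords{Gaussian states, heralded state preparation, stellar rank, multivariate Hermite polynomials, power sums}

\begin{document}
\begin{abstract}
We prove that counting photons in $k$ modes of a $(k+1)$-mode Gaussian
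state can prepare Fock superpositions with $k(k+3)/2$ independent
coefficients, and no more. This settles a conjecture of Su, Myers and
Sabapathy. Six further detectors suffice to pass from a general target
to an arbitrary one. Hence $\sqrt{2n}+O(1)$ detectors are necessary and
sufficient to prepare every single-mode state with at most $n$ photons
exactly. In $m$ modes the answer is $\sqrt{2M}+O(m\log(n+1))$, where
$M=\binom{m+n}{n}$. The proof reduces the problem, near a polynomial
with multiple roots, to a system of power sums in the entries of a
skew-symmetric matrix. A differential operator that costs three
detectors then maps a neighbourhood of that polynomial onto a
neighbourhood of zero.
\end{abstract}
\maketitle

\section{Introduction}

How many photon counters does it take to prepare a prescribed state of
light? Squeezers, displacements and interferometers produce only
Gaussian states from the vacuum. Other states are \emph{heralded}: one
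counts the photons in some modes of a Gaussian state, and keeps the
remaining modes when a chosen pattern occurs. The standard universal
schemes for one mode spend a detector on each photon of the target.
We show that the necessary number grows only as the square root of
the photon number, and we determine it up to an additive constant.

We identify a pure state $\sum_\alpha\psi_\alpha|\alpha\rangle$ of $m$
modes with its Bargmann function
$\sum_\alpha\psi_\alpha z^\alpha/\sqrt{\alpha!}$, taken up to a nonzero
scalar; see \cite{CMG,CM}. States with at most $n$ photons are the
nonzero polynomials of degree at most $n$. Pure Gaussian states are
the functions
\[
 \exp\bigl(\tfrac12v^TBv+b^Tv\bigr),\qquad B=B^T,\quad \|B\|<1,
\]
where $B$ and $b$ are complex and $\|\cdot\|$ is the operator norm.
Let $G(z,w)$ be Gaussian, with $z\in\C^m$ and $w\in\C^k$. If $k$
detectors on the modes $w$ show the pattern $\nu\in\Z_{\ge0}^k$, the
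modes $z$ are left in the state $\partial_w^\nu G(z,0)$. The pattern
has positive probability exactly when this function is nonzero.

For a nonzero polynomial $f$, let $h(f)$ be the least number of
detectors that heralds $f$ in this way. Put
\begin{gather*}
 \hmax(m,n)=\max\{h(f):0\ne f\in\C[z_1,\ldots,z_m],\ \deg f\le n\},\\
 D(k)=\frac{k(k+3)}2,\qquad
 \kappa(n)=\min\{k\ge0:D(k)\ge n\}
 =\left\lceil\frac{\sqrt{8n+9}-3}{2}\right\rceil .
\end{gather*}

\begin{theorem}\label{thm:main}
Let $n\ge1$, and consider polynomials of degree at most $n$ in one
variable.
\begin{enumerate}
\item[(a)] All polynomials in a dense Zariski-open set are heralded by
$\kappa(n)$ detectors, with one fixed pattern of $n$ photons in total.
For $n=D(k)$ this pattern is $(2,3,\ldots,k+1)$. The polynomials with
$h(f)<\kappa(n)$ form a set of measure zero.
\item[(b)] Every nonzero polynomial is heralded by at most six more
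detectors:
\begin{equation}\label{eq:main}
 \kappa(n)\le\hmax(1,n)\le\kappa(n)+6.
\end{equation}
\end{enumerate}
Thus $\hmax(1,n)=\sqrt{2n}+O(1)$.
\end{theorem}

Theorem~\ref{thm:multi} extends this to several modes, with explicit
constants. It gives $\hmax(m,n)\sim\sqrt{2\binom{m+n}{n}}$ whenever
$n\ge3$ and $m+n\to\infty$.

A Gaussian factor does not change the number of detectors
(Lemma~\ref{lem:hermite}), so the results apply to all states of finite
stellar rank. All preparations are exact and use finite squeezing.
We do not estimate their success probability beyond its positivity,
and we do not know whether the constant $6$ in \eqref{eq:main} can be
replaced by $0$.

\subsection*{Earlier bounds}
Dakna, Clausen, Kn\"oll and Welsch prepare an arbitrary single-mode
state of degree $n$ by $n$ photon additions \cite{DCKW}, and
Fiur\'a\v{s}ek, Garc\'ia-Patr\'on and Cerf do so by $n$ photon
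subtractions \cite{FGC}.

Su, Myers and Sabapathy studied general Gaussian sources
\cite{SMS1,SMS2}. They found that the Fock coefficients heralded from
$N=k+1$ modes depend on $(N+2)(N-1)/2=D(k)$ parameters, and conjectured
that this is the maximal number of independent coefficients
\cite[Conj.~1]{SMS2}. The conjecture is worded as an upper bound, and
that half is a dimension count. Its substance is that the bound is
attained, which they tested numerically for $N=2,3$.
Theorem~\ref{thm:main}(a) proves both halves for every $N$. Recent
work optimizes the heralding probability in this model
\cite{Fiurasek,KF}. We know of no earlier bound sublinear in $n$, even
for general targets.

For several modes, a universal linear-optical scheme was given in
\cite{FMC}. Aralov, Gillet, Nguyen, Cosentino, Walschaers and Frigerio
prepare a polynomial of degree $n$ with $nr$ photon additions and two
further measurements, where $r$ is the Waring rank of its
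homogenization \cite[Thm~1]{Aralov}. In their Gaussian implementation
each addition takes one detector. For a general target of fixed degree
$n\ge3$, this scheme and its refinement \cite[Thm~2]{Aralov} use on the
order of $m^{n-1}$ detectors. Theorem~\ref{thm:multi} lowers the order
to $m^{n/2}$, with the optimal leading constant.

\subsection*{The argument}
When the measured modes are weakly coupled to each other, the roots of
the heralded polynomial form $k$ clusters, one for each detector. The
shape of the $i$th cluster is governed by the power sums of the $i$th
row of a skew-symmetric matrix. If these power sums have an isolated
zero on a subspace of the right dimension, then every polynomial
close to $P_0=\prod_i(z-\alpha_i)^{\nu_i}$ is heralded
(Lemma~\ref{lem:criterion}). For the pattern $(2,3,\ldots,k+1)$ the
system is triangular, and part~(a) follows.

For part~(b) we make all multiplicities equal and put the clusters at
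the roots of a Hermite polynomial. Then $P_0$ is annihilated by a
differential operator that can itself be heralded with three
detectors. Applying it gives a neighbourhood of zero, and therefore
every state, because $h$ is invariant under scaling. This last step is
the principle behind the cancellation criterion of Buczy\'nski and
Micha\l ek for tensor rank \cite[Lemma~2.1]{BM}; a similar argument
occurs in Wang's work on pole placement \cite{Wang}. The two power-sum
systems are treated in Appendix~\ref{app:power}.

\section{Hermite polynomials count detectors}\label{sec:hermite}

For $\nu\in\Z_{\ge0}^k$ and a complex symmetric $k\times k$ matrix $C$,
define the multivariate Hermite polynomial
\begin{equation}\label{eq:hermite}
 H_{\nu,C}(y)
 =\partial_w^\nu\exp\bigl(\tfrac12w^TCw+w^Ty\bigr)\Big|_{w=0}
 =\exp\bigl(\tfrac12\partial_y^TC\partial_y\bigr)\,y^\nu .
\end{equation}
For $k=1$ and $C=-1$ we get the classical Hermite polynomial $\He_\nu$.
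It is monic and has $\nu$ distinct roots. The following description of
heralded states is essentially the one in \cite{SMS1}.

\begin{lemma}\label{lem:hermite}
A nonzero polynomial $f$ satisfies $h(f)\le k$ if and only if
\begin{equation}\label{eq:representation}
 f(z)=c\,H_{\nu,C}(Uz+a)
\end{equation}
for some $\nu\in\Z_{\ge0}^k$, symmetric $C$, $U\in\C^{k\times m}$,
$a\in\C^k$ and $c\in\C$. If $e^{q(z)}$ is a Gaussian state, then the
least number of detectors that heralds $e^qf$ is also $h(f)$.
\end{lemma}
\begin{proof}
Every Gaussian state of $m+k$ modes can be written as
\[
 G(z,w)=\exp\bigl(q_1(z)+\tfrac12w^TCw+w^T(Uz+a)\bigr),
\]
and it heralds $e^{q_1(z)}H_{\nu,C}(Uz+a)$. If this is a nonzero
multiple of $e^qf$, then $e^{q_1-q}$ is rational, hence constant, and
\eqref{eq:representation} holds.

Conversely, given \eqref{eq:representation}, define $G$ by the same
formula with $q_1=q$. For small $\varepsilon>0$ the quadratic part of
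$\log G(z,\varepsilon w)$ has a matrix of norm less than one. So
$G(z,\varepsilon w)$ is a Gaussian state, and it heralds
$\varepsilon^{|\nu|}c^{-1}e^qf$. The case $q=0$ is the first assertion.
\end{proof}

From now on we use \eqref{eq:representation} as the definition of $h$,
and set $h(0)=0$.

\begin{lemma}[Composition rules]\label{lem:rules}
Let $f,g$ be polynomials.
\begin{enumerate}
\item[(i)] Scalar multiplication and affine substitutions of the
variables do not increase $h$.
\item[(ii)] $h(fg)\le h(f)+h(g)$.
\item[(iii)] $h(f(\partial)g)\le h(f)+h(g)$.
\item[(iv)] Powers of affine functions, the polynomials $\He_r$, and
quadratics in one variable have $h\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate, and (ii) follows by taking $C$ block diagonal.
For a symmetric matrix $S$, the chain rule shows that
$\exp(\frac12\partial_z^TS\partial_z)$ acts on
\eqref{eq:representation} by replacing $C$ with $C+USU^T$. Such
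operators therefore do not increase $h$. Now (iii) follows from
\[
 f(\partial)g(z)
 =\exp\Bigl(\sum_j\partial_{x_j}\partial_{z_j}\Bigr)
   \bigl(f(x)g(z)\bigr)\Big|_{x=0}.
\]
For (iv), use $H_{r,0}=y^r$, $H_{r,-1}=\He_r$ and $H_{2,C}=y^2+C$.
\end{proof}

\begin{lemma}[Parameter count]\label{lem:lower}
Let $V\subset\C[z_1,\ldots,z_m]$ be a linear space of dimension $M$. If
\[
 \frac{k(k+1)}2+km<M-1,
\]
then $\{f\in V:h(f)\le k\}$ has measure zero in $V$. In particular,
some $f\in V$ has $h(f)>\sqrt{2M}-m-1$.
\end{lemma}
\begin{proof}
Fix $\nu$. Rescaling the variables $w_i$ in \eqref{eq:hermite}
multiplies the polynomial by a scalar. On the dense set of parameters
where the first column of $U$ has no zero entry, we may thus take that
column to be $(1,\ldots,1)^T$. Hence the Zariski closure of the set of
polynomials \eqref{eq:representation} has dimension at most
$1+k(k+1)/2+km<M$. It meets $V$ in a proper subvariety, and there are
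only countably many $\nu$. For the last claim, note that
$k(k+1)/2+km\ge M-1$ implies $(k+m+1)^2>2M$.
\end{proof}

\section{Clusters and cancellation}\label{sec:clusters}

In this section $z$ is a single variable. Fix a pattern
$\nu=(\nu_0;\nu_1,\ldots,\nu_k)$ with $\nu_0\in\{0,1\}$ and
$\nu_1,\ldots,\nu_k\ge1$, and let $n=\nu_1+\cdots+\nu_k$. The mode with
index $0$ will be coupled to the other measured modes but not to the
output. If $\nu_0=0$ it can be omitted, so the pattern uses $k+\nu_0$
detectors.

Let $\Theta$ be the vector space of tuples $\theta=(\beta,\gamma,\xi,x)$,
where $\beta,\gamma,\xi\in\C^k$ and $x$ is a skew-symmetric $k\times k$
matrix. For $1\le i\le k$ define the power series
\begin{equation}\label{eq:G}
 G_i(w)=\exp\bigl(\beta_iw+\tfrac12\gamma_iw^2\bigr)
        (1+\xi_iw)^{\nu_0}
        \prod_{\substack{1\le j\le k\\ j\ne i}}(1+x_{ij}w)^{\nu_j}.
\end{equation}
Consider the following system of $n$ polynomial equations in $\theta$:
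\begin{equation}\label{eq:system}
 G_i(w)\equiv1\pmod{w^{\nu_i+1}},\qquad 1\le i\le k.
\end{equation}
We call $\nu$ \emph{admissible} if the restriction of
\eqref{eq:system} to some $n$-dimensional affine subspace of $\Theta$
has an isolated solution.

We use one standard fact from complex analysis. If a holomorphic map
$\C^N\to\C^N$ has an isolated zero, then its image contains a
neighbourhood of $0$; see \cite[Ch.~5, \S2]{GH}.

\begin{lemma}[Isolated-zero criterion]\label{lem:criterion}
Let $\nu$ be admissible, and let $\alpha_1,\ldots,\alpha_k\in\C$ be
distinct. Then every monic polynomial of degree $n$ sufficiently close
to
\[
 P_0(z)=\prod_{i=1}^k(z-\alpha_i)^{\nu_i}
\]
is heralded by the pattern $\nu$, and so has $h\le k+\nu_0$.
\end{lemma}
\begin{proof}
For $\varepsilon\in\C$ and $\theta\in\Theta$, define a matrix $C$ with
indices $0,\ldots,k$ by
\[
 C_{00}=0,\qquad C_{0i}=C_{i0}=\varepsilon\xi_i,\qquad
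 C_{ii}=\varepsilon^2\gamma_i,\qquad
 C_{ij}=\varepsilon(\alpha_i-\alpha_j)x_{ij},
\]
where $i,j\ge1$ and $i\ne j$. It is symmetric because $x$ is
skew-symmetric. Put
\[
 P_{\varepsilon,\theta}(z)
 =H_{\nu,C}(1,\ z-\alpha_1+\varepsilon\beta_1,\ \ldots,\
               z-\alpha_k+\varepsilon\beta_k).
\]
By the second formula in \eqref{eq:hermite}, this polynomial is monic
of degree $n$.

Fix $i\ge1$. In the first formula of \eqref{eq:hermite}, set
$z=\alpha_i+\varepsilon\zeta$ and replace $w_i$ by $w_i/\varepsilon$.
This gives
$\varepsilon^{-\nu_i}P_{\varepsilon,\theta}(\alpha_i+\varepsilon\zeta)
=\partial_w^\nu\exp(E_i+\varepsilon R_i)|_{w=0}$, where $R_i$ is a
polynomial in $w,\zeta,\theta,\varepsilon$ and
\[
 E_i=w_i(\zeta+\beta_i)+\tfrac12\gamma_iw_i^2+w_0(1+\xi_iw_i)
     +\sum_{j\ne0,i}w_j(\alpha_i-\alpha_j)(1+x_{ij}w_i).
\]
Thus $\varepsilon^{-\nu_i}P_{\varepsilon,\theta}(\alpha_i+\varepsilon\zeta)$
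is a polynomial in $\zeta,\theta,\varepsilon$. To evaluate it at
$\varepsilon=0$, differentiate first in the variables $w_j$ with
$j\ne i$, in which $E_i$ is linear. The result is
\begin{equation}\label{eq:cluster}
 K_i\,\partial_{w_i}^{\nu_i}\bigl(e^{w_i\zeta}G_i(w_i)\bigr)\Big|_{w_i=0}
 =K_i\,G_i(\partial_\zeta)\zeta^{\nu_i},
 \qquad K_i=\prod_{j\ne0,i}(\alpha_i-\alpha_j)^{\nu_j}\ne0.
\end{equation}

By Hermite interpolation, the $n$ numbers
\[
 t_{i,p}(P)=\frac{P^{(\nu_i-p)}(\alpha_i)}{K_i\,\nu_i!},
 \qquad 1\le i\le k,\quad 1\le p\le\nu_i,
\]
are affine coordinates on the monic polynomials of degree $n$, with
origin $P_0$. Differentiate $\nu_i-p$ times in $\zeta$ at $\zeta=0$. We
find that
\[
 F_{i,p}(\varepsilon,\theta)=\varepsilon^{-p}\,t_{i,p}(P_{\varepsilon,\theta})
\]
is a polynomial, and by \eqref{eq:cluster}, $F_{i,p}(0,\theta)$ is the
coefficient of $w^p$ in $G_i(w)$. So $F(0,\theta)=0$ is the system
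\eqref{eq:system}.

Restrict $\theta$ to the affine subspace given by admissibility. The
map $(\varepsilon,\theta)\mapsto(\varepsilon,F(\varepsilon,\theta))$
from $\C^{n+1}$ to $\C^{n+1}$ has an isolated zero, so its image
contains a neighbourhood of $0$. Fix a small $\varepsilon\ne0$. Then
the values of $F(\varepsilon,\cdot)$ cover a neighbourhood of $0$ in
$\C^n$. The same holds for the coordinates
$t_{i,p}=\varepsilon^pF_{i,p}$, as required.
\end{proof}

The centres $\alpha_i$ in the lemma are arbitrary. When the
multiplicities are equal, we can choose them so that $P_0$ satisfies a
differential equation whose coefficients cost a single detector.

\begin{proposition}[Cancellation]\label{prop:cancellation}
Suppose that the pattern $(\nu_0;\mu,\ldots,\mu)$, with $k$ entries
equal to $\mu$, is admissible. Then every $f\in\C[z]$ of degree less
than $k\mu$ satisfies
\[
 h(f)\le k+\nu_0+3.
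\]
\end{proposition}
\begin{proof}
Let $A=\He_k$, and define a linear operator on $\C[z]$ by
\[
 TP=\partial_z^{\,k-1}\bigl(AP'-\mu A'P\bigr).
\]
We have
\[
 AP'-\mu A'P=(\partial_u-\mu\partial_v)\bigl(P(u)A(v)\bigr)\Big|_{u=v=z}.
\]
By Lemma~\ref{lem:rules}, the factor $A(v)$, the operator
$\partial_u-\mu\partial_v$ and the operator $\partial_z^{k-1}$ each
cost at most one detector. Hence
\begin{equation}\label{eq:cost-T}
 h(TP)\le h(P)+3.
\end{equation}

For $0\le j<k\mu$ and $P=z^j$, the leading term of $AP'-\mu A'P$ is
$(j-k\mu)z^{j+k-1}$. Thus $Tz^j$ has degree exactly $j$, and $T$ is a
bijection on the polynomials of degree less than $k\mu$. Write $f=TQ$
with $\deg Q<k\mu$. Since $T(A^\mu)=0$,
\[
 \delta f=T(A^\mu+\delta Q)\qquad\text{for all }\delta\in\C.
\]
Apply Lemma~\ref{lem:criterion} with the $k$ roots of $A$ as centres,
so that $P_0=A^\mu$. For small $\delta\ne0$ it gives
$h(A^\mu+\delta Q)\le k+\nu_0$. As $h(f)=h(\delta f)$, the claim follows
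from \eqref{eq:cost-T}.
\end{proof}

\section{The single-mode bound}\label{sec:single}

We need two families of admissible patterns. Both are constructed in
Appendix~\ref{app:power}:
\begin{align}
 &(0;2,3,\ldots,k,r),&&k\ge1,\quad 1\le r\le k+1,\label{eq:triangular}\\
 &(1;\mu,\ldots,\mu),&&k\ge7\text{ odd},\quad\mu=(k+3)/2.\label{eq:equal}
\end{align}
In each case there are $k$ entries after the semicolon. Their sum is
$D(k-1)+r$ in \eqref{eq:triangular} and $D(k)$ in \eqref{eq:equal}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), let $k=\kappa(n)$. Since $D(k)-D(k-1)=k+1$, we can write
$n=D(k-1)+r$ with $1\le r\le k+1$. By Lemmas~\ref{lem:triangular}
and~\ref{lem:criterion}, the polynomials \eqref{eq:representation} with
pattern $(2,3,\ldots,k,r)$ contain a nonempty Euclidean open subset of
the polynomials of degree at most $n$. They form the image of a
polynomial map, which is constructible. This image therefore contains
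a dense Zariski-open set.

Lemma~\ref{lem:lower}, with $m=1$ and $M=n+1$, shows that the
polynomials with $h\le\kappa(n)-1$ have measure zero, because
$D(\kappa(n)-1)<n$. This completes (a) and gives the lower bound
in~(b).

For the upper bound, suppose first that $\kappa(n)\ge5$. Let $k$ be the
odd number among $\kappa(n)+1$ and $\kappa(n)+2$. Then $k\ge7$ and
$n<D(k)$. Lemma~\ref{lem:equal} and
Proposition~\ref{prop:cancellation} give
\[
 \hmax(1,n)\le k+4\le\kappa(n)+6.
\]
If $\kappa(n)\le4$, then $n\le14$. Every polynomial of degree at most
$n$ is then a product of seven factors of degree at most two, and
Lemma~\ref{lem:rules} gives $\hmax(1,n)\le7\le\kappa(n)+6$.
\end{proof}

The construction in (b) is also economical in photons. The rules of
Lemma~\ref{lem:rules} concatenate patterns, so for $\kappa(n)\ge5$ the
detectors register
\[
 D(k)+1+k+1+(k-1)=n+O(\sqrt n)
\]
photons in total. By \eqref{eq:representation}, a target of degree $n$
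requires at least $n$.

\section{An explicit bound for several modes}\label{sec:multi}

We now use one single-mode state to carry all the coefficients of a
multimode target. The remaining detectors do not depend on the target.

\begin{theorem}\label{thm:multi}
Let $m,n\ge1$ and $M=\binom{m+n}{n}$. Then
\begin{equation}\label{eq:multi}
 \sqrt{2M}-m-1<\hmax(m,n)\le
 \sqrt{2M}+9m\lceil\log_2(n+1)\rceil+7.
\end{equation}
In particular, $\hmax(m,n)\sim\sqrt{2M}$ as $m+n\to\infty$ with $n\ge3$.
\end{theorem}

\begin{lemma}[Selection]\label{lem:selection}
Let $\Psi(\tau,z)$ be a polynomial, with $\tau$ a single variable.
Suppose that its coefficients with respect to $\tau$ span a space $V$
of dimension $M\ge2$. Then every $f\in V$ satisfies
\[
 h(f)\le h(\Psi)+\sqrt{2M}+6.
\]
\end{lemma}
\begin{proof}
Choose a basis $v_1,\ldots,v_M$ of $V$ and write
$\Psi=\sum_i\varphi_i(\tau)v_i$. A linear relation among the
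$\varphi_i$ would give a nonzero functional on $V$ vanishing on all
coefficients of $\Psi$. So the $\varphi_i$ are linearly independent,
and their Wronskian is nonzero at some $\tau_0$. The derivatives
$\partial_\tau^j\Psi(\tau_0,z)$, $0\le j<M$, are then a basis of $V$.
Thus $f=Q(\partial_\tau)\Psi|_{\tau=\tau_0}$ with $\deg Q\le M-1$. By
Lemma~\ref{lem:rules} and Theorem~\ref{thm:main}(b),
$h(f)\le h(\Psi)+\kappa(M-1)+6$. Finally,
$\kappa(M-1)<(\sqrt{8M+1}-1)/2\le\sqrt{2M}$.
\end{proof}

We build $\Psi$ from Sylvester's classical observation: if $F$ and $G$
are coprime binary forms of degree $d$, then every binary form of
degree $2d-1$ is $aF+bG$ for unique forms $a,b$ of degree $d-1$.
Indeed, $(a,b)\mapsto aF+bG$ is an injective map between spaces of
dimension $2d$. By induction we get the following statement.
\begin{itemize}
\item[($*$)] Given a coprime pair of binary forms of degree $2^i$ for
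each $0\le i<L$, the $2^L$ products of one member from each pair are a
basis of the binary forms of degree $2^L-1$.
\end{itemize}

For $d\ge2$, let
\[
 B_d(z,t)=(\partial_z+\partial_t)^d(z^dt^d).
\]
This is a form of degree $d$, and $h(B_d)\le3$ by
Lemma~\ref{lem:rules}. The polynomial $B_d(z,z+1)$ is the $d$th
derivative of $z^d(z+1)^d$, so it has $d$ distinct roots by Rolle's
theorem. Hence $B_d$ is squarefree, and its two partial derivatives are
coprime forms of degree $d-1$.

\begin{lemma}\label{lem:factor}
For $j\ge0$ and $d\ge2$, the polynomial
\[
 \Phi_{j,d}(\tau;z,t)
 =\He_{2^j}(\tau)\,\partial_zB_d(z,t)+\He_{2^j}'(\tau)\,\partial_tB_d(z,t)
\]
has $h(\Phi_{j,d})\le9$. Moreover, for every $J\ge1$ the $2^J$ products
of one member from each pair $(\He_{2^j},\He_{2^j}')$, $0\le j<J$, are
linearly independent.
\end{lemma}
\begin{proof}
The quadratic form
\[
 \sum_{1\le a<b\le4}y_ay_b
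 =\tfrac12(\partial_1+\partial_2+\partial_3+\partial_4)^2\,y_1y_2y_3y_4
\]
is nondegenerate and has $h\le5$. Over $\C$ it is linearly equivalent to
$u_0u_1+u_2u_3$. Setting $u_0=1$ gives $h(u_1+u_2u_3)\le5$. Since
\[
 \Phi_{j,d}=(\partial_z+\partial_\tau\partial_t)
            \bigl(\He_{2^j}(\tau)B_d(z,t)\bigr),
\]
Lemma~\ref{lem:rules} gives $h(\Phi_{j,d})\le5+1+3$.

The polynomial $\He_{2^j}$ has degree $2^j$ and simple roots. So it and
its derivative, both homogenized to degree $2^j$, are coprime. The
second claim follows from $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
The lower bound is Lemma~\ref{lem:lower}. For the upper bound, put
$L=\lceil\log_2(n+1)\rceil$ and $d=2^L-1\ge n$. Consider
\[
 \Psi_0(\tau;z,t)=\prod_{a=1}^m\prod_{i=0}^{L-1}
 \Phi_{(a-1)L+i,\;2^i+1}(\tau;z_a,t),
 \qquad h(\Psi_0)\le9mL.
\]
Expand the product into $2^{mL}$ terms. Their factors in $\tau$ are
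linearly independent by Lemma~\ref{lem:factor}. The $\tau$-coefficients
of $\Psi_0$ therefore span the same space as the factors in $(z,t)$.
By $(*)$, applied for each $a$, this space has the basis
\[
 z^\alpha t^{md-|\alpha|},\qquad 0\le\alpha_1,\ldots,\alpha_m\le d.
\]

Now let $\Psi=\partial_t^{\,md-n}\Psi_0|_{t=1}$, so that
$h(\Psi)\le9mL+1$. This operation sends the basis element with index
$\alpha$ to a nonzero multiple of $z^\alpha$ if $|\alpha|\le n$, and to
zero otherwise. Since $d\ge n$, the $\tau$-coefficients of $\Psi$ span
exactly the polynomials of degree at most $n$.
Lemma~\ref{lem:selection} gives \eqref{eq:multi}.

For the last assertion we need $m\log(n+1)=o(\sqrt M)$. If $m\le2$,
this follows from $M\ge n+1$. If $m,n\ge3$, it follows from
$M\ge\binom{m+n}{3}$.
\end{proof}

A state of $q$ dual-rail qubits is a polynomial in $2q$ variables that
is a linear form in each of the pairs $(z_a,t_a)$, $1\le a\le q$.

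\begin{corollary}\label{cor:qubits}
Every state of $q$ dual-rail qubits is heralded by at most
$2^{(q+1)/2}+9q+6$ detectors, and some such state needs more than
$2^{(q+1)/2}-2q-1$.
\end{corollary}
\begin{proof}
The two partial derivatives of $B_2(z_a,t_a)$ span the linear forms in
$z_a,t_a$. By Lemma~\ref{lem:factor}, the $\tau$-coefficients of
$\prod_{a=1}^q\Phi_{a-1,2}(\tau;z_a,t_a)$ span the space of all such
states. Apply Lemmas~\ref{lem:selection} and~\ref{lem:lower} with
$M=2^q$ and $m=2q$.
\end{proof}

\appendix
\section{The power-sum systems}\label{app:power}

We use the notation of Section~\ref{sec:clusters}. Put
\[
 S_{i,p}=\nu_0\xi_i^p+\sum_{\substack{1\le j\le k\\ j\ne i}}\nu_jx_{ij}^p .
\]
Taking the logarithm of \eqref{eq:G} shows that \eqref{eq:system} is
equivalent to the following equations, for $1\le i\le k$:
\begin{equation}\label{eq:log-system}
 \beta_i=-S_{i,1},\qquad
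 \gamma_i=S_{i,2}\quad(\text{if }\nu_i\ge2),\qquad
 S_{i,p}=0\quad(3\le p\le\nu_i).
\end{equation}

We repeatedly use a familiar consequence of the Vandermonde
determinant.
\begin{itemize}
\item[(V)] Let $c_j>0$, and suppose that the complex numbers $y_j$ take
at most $\ell$ distinct nonzero values. If $\sum_jc_jy_j^p=0$ for
$\ell$ consecutive positive integers $p$, then all $y_j$ are zero.
\end{itemize}
To see this, group equal values together. The matrix of powers of the
distinct nonzero values has independent columns, while each group has
positive total weight.

\subsection*{The triangular pattern}

\begin{lemma}\label{lem:triangular}
The pattern \eqref{eq:triangular} is admissible.
\end{lemma}
\begin{proof}
Here $\nu_i=i+1$ for $1\le i<k$, $\nu_k=r$, and $n=D(k-1)+r$. Take the
linear subspace of $\Theta$ on which $\xi=0$ and $x_{kj}=0$ for
$j>r-2$. If $r=1$, impose also $\gamma_k=0$. The coordinates
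$\beta_i,\gamma_i,x_{ij}$ with $j<i<k$ number
$2(k-1)+\binom{k-1}2=D(k-1)$, and $r$ free coordinates involve the
index $k$. So the subspace has dimension $n$.

Consider a solution of \eqref{eq:log-system} on it. Row $k$ of $x$
vanishes if $r\le2$. Otherwise it has at most $r-2$ nonzero entries and
satisfies $S_{k,p}=0$ for $3\le p\le r$, so it vanishes by (V). Suppose
that rows $i+1,\ldots,k$ vanish. By skew-symmetry, row $i$ has at most
$i-1$ nonzero entries. It satisfies $S_{i,p}=0$ for $3\le p\le i+1$, so
it vanishes as well. Hence $x=0$, and then $\beta=\gamma=0$. The origin
is the only solution.
\end{proof}

\subsection*{Equal multiplicities}

Let $k=2s+1$ with $s\ge3$, and put
\[
 \mu=s+2,\qquad a=\lceil s/2\rceil,\qquad b=\lfloor s/2\rfloor.
\]
The system is no longer triangular, and we look for a solution in which
$x$ is a nonzero circulant matrix. For $g\in\C^s$ and $\lambda\in\C$,
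consider the linear equations
\begin{equation}\label{eq:fourier}
 (1-\lambda^u)E(g_u^2)+(1+\lambda^u)\,g_u\,O(g_u^2)=0,\qquad 1\le u\le s,
\end{equation}
in the coefficients of polynomials $E$ and $O$ with $\deg E<a$ and
$\deg O<b$. This is a square system. Let $\Delta_\lambda(g)$ be its
determinant.

\begin{lemma}\label{lem:circulant}
There is a vector $g\in\C^s$ such that
\begin{enumerate}
\item[(i)] $\sum_ug_u^{2q}=0$ for $2\le q\le b+1$;
\item[(ii)] $g_1^2,\ldots,g_s^2$ are distinct and nonzero;
\item[(iii)] $\Delta_\lambda(g)\ne0$ for every $k$th root of unity
$\lambda\ne1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y\subset\C^s$ be the cone defined by the $b$ equations in (i). At
a nonzero point of $Y$, the squares $g_u^2$ take more than $b$ distinct
nonzero values, by (V). The Jacobian matrix $(2q\,g_u^{2q-1})_{q,u}$
therefore has rank $b$ there. So $Y$ is the cone over a smooth complete
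intersection in $\PP^{s-1}$ of dimension $s-1-b=a-1\ge1$. A complete
intersection of positive dimension is connected
\cite[Ex.~III.5.5]{Hartshorne}, so $Y$ is irreducible.

Conditions (ii) and (iii) are finitely many Zariski-open conditions.
It suffices to satisfy each of them at some point of $Y$. Let $\omega$
be a primitive $2s$th root of unity, and consider
\[
 g_u=\sigma_u\omega^u,\qquad\sigma\in\{1,-1\}^s.
\]
The squares $g_u^2$ are all the $s$th roots of unity. Since $b+1<s$,
these points lie in $Y$, and they satisfy (ii).

Fix $\lambda\ne1$ with $\lambda^k=1$. At these points, $\Delta_\lambda$
is a multilinear polynomial in $\sigma$. Let $J\subset\{1,\ldots,s\}$
have $b$ elements. By Laplace expansion along the columns belonging to
$O$, the coefficient of $\prod_{u\in J}\sigma_u$ is
\[
 \pm\prod_{u\notin J}(1-\lambda^u)\prod_{u\in J}(1+\lambda^u)\omega^u
\]
times two nonzero Vandermonde determinants in the numbers
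$\omega^{2u}$. The order of $\lambda$ is odd and at least $3$. Thus
$\lambda^u\ne-1$ for all $u$, and $\lambda^u=1$ for at most
$\lfloor s/3\rfloor\le b$ values of $u$. Choose $J$ to contain those
values. The corresponding coefficient is nonzero. A nonzero multilinear
polynomial cannot vanish on all of $\{1,-1\}^s$, so
$\Delta_\lambda\ne0$ at some point of $Y$.
\end{proof}

\begin{lemma}\label{lem:equal}
The pattern \eqref{eq:equal} is admissible.
\end{lemma}
\begin{proof}
Index the rows and columns of $x$ by $\Z/k\Z$. Define a map $\Pi$ from
skew-symmetric matrices to $\C^{ks}$ by
\[
 \Pi(x)_{i,p}=\sum_{j\ne i}x_{ij}^p,\qquad i\in\Z/k\Z,\quad 3\le p\le\mu.
\]
The last group of equations in \eqref{eq:log-system} reads
\begin{equation}\label{eq:equal-system}
 \mu\,\Pi(x)_{i,p}+\xi_i^p=0.
\end{equation}
The odd exponents in the range $3\le p\le\mu$ are $3,5,\ldots,2a+1$,
and the even ones are $4,6,\ldots,2b+2$. By skew-symmetry, $\Pi$ takes
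values in the subspace
\[
 W=\Bigl\{(t_{i,p}):\sum_it_{i,p}=0\text{ for all odd }p\Bigr\},
 \qquad\dim W=ks-a.
\]

Take $g$ from Lemma~\ref{lem:circulant}, and define $x^0$ by
\[
 x^0_{i,i+u}=g_u,\qquad x^0_{i+u,i}=-g_u\qquad(1\le u\le s).
\]
The off-diagonal entries of each row are $\pm g_1,\ldots,\pm g_s$.
Their odd power sums vanish, and the even ones in our range vanish by
Lemma~\ref{lem:circulant}(i). So $\Pi(x^0)=0$.

We claim that the differential of $\Pi$ at $x^0$ has image $W$. Encode
a linear functional $(c_{i,p})$ on $\C^{ks}$ by the polynomials
$F_i(y)=\sum_{p=3}^\mu p\,c_{i,p}\,y^{p-1}$. Its value on the image of
a skew-symmetric matrix $\dot x$ is
$\sum_{i\ne j}F_i(x^0_{ij})\dot x_{ij}$. Hence it annihilates the image
exactly when
\begin{equation}\label{eq:annihilator}
 F_i(g_u)=F_{i+u}(-g_u)\qquad(i\in\Z/k\Z,\ 1\le u\le s).
\end{equation}
The solution space is invariant under the shift $i\mapsto i+1$. It is
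therefore spanned by solutions of the form $F_i=\lambda^iF$ with
$\lambda^k=1$. Write
\[
 F(y)=y^2\bigl(E(y^2)+yO(y^2)\bigr),\qquad\deg E<a,\quad\deg O<b.
\]
As $g_u\ne0$, equation \eqref{eq:annihilator} becomes
\eqref{eq:fourier}. For $\lambda\ne1$ it forces $F=0$, by
Lemma~\ref{lem:circulant}(iii). For $\lambda=1$ it says that $O$
vanishes at $s$ distinct points, so $O=0$ and $E$ is arbitrary. The
annihilator thus has dimension $a$, which proves the claim.

Choose a linear space $X$ of skew-symmetric matrices that the
differential maps isomorphically onto $W$. By the inverse function
theorem, $x^0$ is an isolated zero of $\Pi$ on $x^0+X$.

The variables $\xi$ supply the $a$ missing directions. By (V), the
power sums $\sum_i\xi_i^p$ with $1\le p\le k$ have only the trivial
common zero in $\C^k$. Since one homogeneous equation lowers the
dimension of a cone by at most one, any $a$ of them define a cone of
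dimension $k-a$. This applies to $p=3,5,\ldots,2a+1$, because
$2a+1\le k$. Choose an $a$-dimensional linear subspace $\Xi\subset\C^k$
that meets this cone only at the origin.

Now take the affine subspace of $\Theta$ given by
\[
 \beta,\gamma\in\C^k,\qquad\xi\in\Xi,\qquad x\in x^0+X.
\]
Its dimension is $2k+a+(ks-a)=k\mu$, as required. For a solution of
\eqref{eq:log-system} on it, sum \eqref{eq:equal-system} over $i$ for
each odd $p$. Since $\Pi(x)\in W$, we get $\sum_i\xi_i^p=0$ for
$p=3,5,\ldots,2a+1$, and hence $\xi=0$. Then $\Pi(x)=0$, which near
$x^0$ forces $x=x^0$. Finally, \eqref{eq:log-system} determines $\beta$
and $\gamma$ from $x$ and $\xi$. The solution with $x=x^0$ and $\xi=0$
is therefore isolated.
\end{proof}

\end{document}
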